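\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}

\title{From open ASEP to stationary measures of the open KPZ fixed point:\\
an elementary proof for all boundary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near the triple point of the phase diagram, the stationary height function of the
five-parameter open ASEP converges to the process that Barraquand and Le Doussal
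proposed as the stationary measure of the open KPZ fixed point. This was proved with
Askey--Wilson measures, by Bryc, Wang and Weso{\l}owski in the fan region and by Wang
and Yang in the shock region. We give one short proof for both regions. After a pole
is removed from the Enaud--Derrida matrix product, the stationary measure becomes a
marginal of two reweighted Bernoulli walks. The weight equals the one for open TASEP,
up to a factor that tends to $1$ uniformly over all paths, and Donsker's theorem
finishes the proof. The argument also removes the assumptions on the two secondary
boundary parameters and allows the asymmetry to vary with the size of the system.
\end{abstract}

\section{Introduction and main result}

\subsection{Preface}

The asymmetric simple exclusion process with open boundaries (open ASEP) is a basic
example of a system in the Kardar--Parisi--Zhang (KPZ) class on an interval. Its
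stationary measure is described by the matrix product ansatz of Derrida, Evans, Hakim
and Pasquier \cite{DEHP}. Barraquand and Le Doussal \cite{BLD22} predicted that
stationary measures of such systems have a universal scaling limit, depending on two
real parameters $\sfa$ and $\sfc$. The limit is the sum of a Brownian motion and an
independent Brownian motion reweighted by its minimum and its endpoint. For open ASEP
the prediction was confirmed by Bryc, Wang and Weso{\l}owski \cite{BWW} when
$\sfa+\sfc\ge0$, and by Wang and Yang \cite{WY} when $\sfa+\sfc<0$.

This paper gives an elementary proof for all $\sfa,\sfc\in\R$ at once. The only
results used without proof are textbook facts on finite Markov chains, martingales and
weak convergence.

\subsection{Asymmetric simple exclusion process with open boundaries}

Fix rates $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $q\in[0,1)$. A configuration is a
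word $\tau=\tau_1\cdots\tau_n\in\{0,1\}^n$, where $1$ stands for a particle and $0$
for a hole. Two adjacent letters change from $10$ to $01$ at rate $1$, and from $01$
to $10$ at rate $q$. The first letter changes from $0$ to $1$ at rate $\alpha$ and
back at rate $\gamma$. The last letter changes from $1$ to $0$ at rate $\beta$ and
back at rate $\delta$. This chain is irreducible, and we write $\mu_n$ for its
stationary measure. The case $q=\gamma=\delta=0$ is called open TASEP.

We use the parameterization of \cite{BWW,WY}. Let $A\ge B$ be the roots of the
polynomial $\beta\kappa^2-(1-q-\beta+\delta)\kappa-\delta$, and let $C\ge D$ be the
roots of $\alpha\kappa^2-(1-q-\alpha+\gamma)\kappa-\gamma$. Then $A,C\ge0$ and
$B,D\in(-1,0]$. Evaluating the two polynomials at $\kappa=-1$ and $\kappa=0$ gives
\begin{equation}\label{eq:rates}
\alpha(1+C)(1+D)=\beta(1+A)(1+B)=1-q,\qquad
\gamma=-\alpha CD,\qquad \delta=-\beta AB .
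\end{equation}
The sets $AC<1$ and $AC>1$ are the \emph{fan region} and the \emph{shock region}. The
low density, high density and maximal current phases meet at the \emph{triple point}
$A=C=1$.

\subsection{Main result}

The system of size $n$ now has its own parameters $A_n,C_n\ge0$, $B_n,D_n\in(-1,0]$
and $q_n\in[0,1)$.

\begin{assumption}\label{assump}
For some $\sfa,\sfc\in\R$, as $n\to\infty$,
\[
\sqrt n\,(1-A_n)\to\sfa,\qquad \sqrt n\,(1-C_n)\to\sfc,\qquad
\varepsilon_n:=\frac{\log n}{(1-q_n)\sqrt n}\to0 .
\]
\end{assumption}

The last condition holds whenever $q_n=q$ is fixed. The height function of a
configuration $\tau$ is
\[
h_n(x)=h_n^\tau(x):=\sum_{i=1}^{\lfloor nx\rfloor}(2\tau_i-1),\qquad x\in[0,1].
\]
To describe the limit, let $\eta^{(\sfa,\sfc)}$ be the continuous process on $[0,1]$
whose law has density proportional to
\begin{equation}\label{eq:eta}
\exp\Big((\sfa+\sfc)\min_{x\in[0,1]}\omega_x-\sfa\,\omega_1\Big)
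\end{equation}
with respect to the law of a standard Brownian motion $\omega$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{assump} holds and that $\tau$ has law $\mu_n$. Then, as
$n\to\infty$,
\[
\frac1{\sqrt n}\big(h_n(x)\big)_{x\in[0,1]}\Rightarrow
\frac1{\sqrt2}\Big(\BB_x+\eta^{(\sfa/\sqrt2,\,\sfc/\sqrt2)}_x\Big)_{x\in[0,1]}
\]
in the Skorokhod space $D([0,1])$, where $\BB$ is a standard Brownian motion
independent of $\eta^{(\sfa/\sqrt2,\,\sfc/\sqrt2)}$.
\end{theorem}

The main theorem of \cite{WY} is the case in which $q_n$ is fixed and $B_n,D_n$
converge to limits in $(-1,0]$. The proof there computes limits of Laplace transforms
from integrals against Askey--Wilson signed measures. It identifies these limits
through a duality formula, which is deduced from the theorem of Bryc and Zatitskii
\cite{BZ} for open TASEP. Tightness and some exceptional values of $(\sfa,\sfc)$ need
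coupling arguments, and the case $\sfa+\sfc\ge0$ is taken from \cite{BWW}. None of
these steps is needed below.

We start from the representation of the matrix product ansatz found by Enaud and
Derrida \cite{ED}. It expresses the weight of a configuration as a sum over
nonnegative lattice paths. Fix the shape of a path, and raise it until its lowest
point is at height $k$. The sum over $k$ has the form $\sum_{k\ge0}(AC)^kF_k$ with
$F_k\to1$, so it diverges when $AC\ge1$. Multiplying all weights by $1-AC$ replaces it
by
\[
1-(1-AC)\sum_{k\ge0}(AC)^k(1-F_k),
\]
which makes sense whenever $qAC<1$. The key observation is the bound
\[
0\le 1-F_k\le\min\Big\{1,\frac{nq^k}{1-q}\Big\},
\]
valid for \emph{every} path and all $B,D$. For fixed $q$ the last sum is therefore
$O(\log n)$, while $1-AC=O(n^{-1/2})$. So the whole expression tends to $1$ uniformly,
and only the weight for open TASEP remains.

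\begin{remark}\label{rem:credit}
Several ingredients are borrowed. Section \ref{sec:ansatz} is the algebra of
\cite{DEHP,ED}, written for generating functions and reproved for completeness.
Reading the matrix product as a reweighted random walk goes back to Derrida, Enaud and
Lebowitz \cite{DEL}; see also \cite{BLD23,HY} for the fan region. Summing over the
starting height of the walk appears in \cite[Section 2.4]{BLD23}, under Liggett's
condition $B=D=-q$. The use of Donsker's theorem and uniform integrability in Section
\ref{sec:proof} follows the proof for open TASEP in \cite{BZ}, whose two-line
representation was inspired by \cite{BCY}.

The closest earlier work on the shock region also assumes Liggett's condition. Bryc
\cite{Bryc} obtained a two-layer representation, valid in both regions, in which the
weight for open TASEP is multiplied by a polynomial in $AC$. Schmid and Yang
\cite{SY1} interpreted these polynomials through birth--death chains and used them to
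compare open ASEP with open TASEP. In \cite{SY2} they combined this with martingale
estimates to give a short derivation of the stationary measure of the open KPZ
equation. What we add is the uniform bound above and its use for all five parameters,
in Theorem \ref{thm:twoline}.
\end{remark}

\begin{remark}\label{rem:ratio}
The proof gives more than weak convergence. Let $\nu_n$ be the stationary measure of
open TASEP with the same $A_n$ and $C_n$. Then, under Assumption \ref{assump},
\[
\max_{\tau\in\{0,1\}^n}\Big|\frac{\mu_n(\tau)}{\nu_n(\tau)}-1\Big|=O(\varepsilon_n).
\]
This follows from Theorem \ref{thm:twoline}, Remark \ref{rem:tasep} and
\eqref{eq:rho} below.
\end{remark}

\begin{remark}
The condition on $q_n$ cannot be weakened by more than the logarithm. For
$q_n=e^{-2/\sqrt n}$ and $B_n=D_n=-q_n$, the limit is instead the stationary measure
of the open KPZ equation \cite{CK,SY2}.
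\end{remark}

\subsection{Outline of the rest of the paper}

Section \ref{sec:ansatz} sets up the matrix product ansatz. Section \ref{sec:twoline}
turns it into a two-line representation and bounds the correction factor. Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Enaud--Derrida operators and open ASEP}\label{sec:ansatz}

In this section and the next, $A,B,C,D,q$ are fixed and $0^0=1$. We work with formal
power series $g(z)=\sum_{m\ge0}g_mz^m$, and $z$ also denotes the operator of
multiplication by $z$. Define linear operators by
\[
(Qg)(z):=(1-Bz)\,g(qz),\qquad
\sfd:=z^{-1}(1-Q),\qquad \sfe:=z+DQ .
\]
The operator $\sfd$ is well defined because $g-Qg$ has no constant term. A particle is
represented by $X_1:=1+\sfd$ and a hole by $X_0:=1+\sfe$. Finally, set
\[
V(z):=\sum_{m\ge0}v_m(Az)^m,\qquad
v_m:=\prod_{j\ge m}\frac{1-q^{j+1}}{1-BDq^j}.
\]

\begin{lemma}\label{lem:algebra}
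We have
\begin{align}
X_0+DzX_1&=(1+z)(1+D),\label{eq:left}\\
X_1X_0-qX_0X_1&=(1-q)(X_0+X_1),\label{eq:bulk}\\
(X_1+ABX_0)V&=(1+A)(1+B)V.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Since $z\sfd=1-Q$, we have $\sfe+Dz\sfd=z+D$, which is \eqref{eq:left}.

Next, $Qz=qzQ$, and so $qzQ\sfd=Qz\sfd=Q(1-Q)$. Hence
\[
z\,\sfd\sfe=z-qzQ+DQ(1-Q),\qquad qz\,\sfe\sfd=qz(1-Q)+DQ(1-Q).
\]
Subtracting gives $\sfd\sfe-q\,\sfe\sfd=1-q$, which is \eqref{eq:bulk}.

Finally, the recursion $(1-q^m)v_m=(1-BDq^{m-1})v_{m-1}$, $m\ge1$, gives
$(1-Az)V(z)=(1-ABDz)V(qz)$. Therefore
\[
z\,(\sfd+AB\,\sfe-A-B)V=(1-Az)(1-Bz)V-(1-ABDz)QV=0,
\]
which is \eqref{eq:right}.
\end{proof}

To each word $\tau\in\{0,1\}^n$ we attach the power series
\[
\Psi_\tau(z):=(1-Az)\,\big(X_{\tau_1}\cdots X_{\tau_n}V\big)(z).
\]
The parameter $C$ has not been used so far. It enters as the point at which
$\Psi_\tau$ is evaluated.

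\begin{proposition}\label{prop:ansatz}
Let $n\ge2$. Suppose that $w(\tau):=\Psi_\tau(C)$ is a convergent series for all words
$\tau$ of length $n-1$ or $n$, and that $w>0$ on $\{0,1\}^n$. Then $\mu_n$ is
proportional to $w$.
\end{proposition}

\begin{proof}
Let $\sigma,\sigma'$ denote words. Identity \eqref{eq:left} gives
$\Psi_{0\sigma}+Dz\Psi_{1\sigma}=(1+z)(1+D)\Psi_\sigma$. Identities \eqref{eq:bulk}
and \eqref{eq:right} likewise give linear relations among the series $\Psi$, with
constant coefficients. Setting $z=C$ and using \eqref{eq:rates}, we obtain
\begin{align*}
\alpha\,w(0\sigma)-\gamma\,w(1\sigma)&=(1-q)\,w(\sigma),\\
w(\sigma10\sigma')-q\,w(\sigma01\sigma')
 &=(1-q)\big(w(\sigma0\sigma')+w(\sigma1\sigma')\big),\\
\beta\,w(\sigma1)-\delta\,w(\sigma0)&=(1-q)\,w(\sigma),
\end{align*}
whenever the words on the left have length $n$.

Fix $\tau\in\{0,1\}^n$. Let $\tau^{(i)}$ be $\tau$ with its $i$th letter deleted, and
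put $\phi_i:=(1-q)(2\tau_i-1)\,w(\tau^{(i)})$. By the three relations, the net flow of
$w$-mass into $\tau$ is $\phi_1$ for the moves at the left boundary,
$\phi_{i+1}-\phi_i$ for the moves across the bond $(i,i+1)$, and $-\phi_n$ for the
moves at the right boundary. (If $\tau_i=\tau_{i+1}$, both the flow across that bond
and $\phi_{i+1}-\phi_i$ vanish.) These flows sum to zero. Thus $w$ is invariant, and
the claim follows from irreducibility.
\end{proof}

\section{A two-line representation of the stationary measure}\label{sec:twoline}

For a pair of words $\tau,\xi\in\{0,1\}^n$, write
\[
S_i:=\sum_{j=1}^i(\tau_j-\xi_j),\quad 0\le i\le n,
\qquad\text{and}\qquad M:=-\min_{0\le i\le n}S_i\ge0 .
\]

\begin{theorem}\label{thm:twoline}
Let $n\ge2$, $A,C>0$ and $qAC<1$. Set
\[
L:=\Big\lceil\frac1{1-q}\log\frac n{1-q}\Big\rceil,\qquad
\rho:=\frac{(1-q)(AC)^{L+1}}{1-qAC}.
\]
There are a constant $Z>0$ and numbers $R(\tau,\xi)$, all lying between $1$ and
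$\rho$, such that
\begin{equation}\label{eq:twoline}
\mu_n(\tau)=\frac1Z\sum_{\xi\in\{0,1\}^n}A^{S_n}(AC)^{M}R(\tau,\xi),
\qquad\tau\in\{0,1\}^n .
\end{equation}
\end{theorem}

The proof rests on an expansion of $\Psi_\tau$ over paths. Given $\tau$ and $\xi$, put
$\theta_i:=(-B)^{\xi_i}(-D)^{1-\tau_i}$ and
\begin{equation}\label{eq:F}
F_k=F_k(\tau,\xi):=v_{k+M+S_n}\prod_{i=1}^n\big(1-\theta_i\,q^{k+M+S_i}\big),
\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{lem:paths}
For all $n\ge1$ and $\tau\in\{0,1\}^n$,
\begin{equation}\label{eq:paths}
\Psi_\tau(z)=\sum_{\xi\in\{0,1\}^n}A^{S_n+M}z^{M}
\Big(1-(1-Az)\sum_{k\ge0}(1-F_k)(Az)^k\Big).
\end{equation}
Moreover, for all $\tau,\xi$ and $k$,
\begin{equation}\label{eq:key}
0\le1-F_k\le\min\Big\{1,\frac{nq^k}{1-q}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
In terms of coefficients, the two operators act by
\begin{align*}
(X_1g)_m&=(1-q^{m+1})\,g_{m+1}+(1+Bq^m)\,g_m,\\
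(X_0g)_m&=(1+Dq^m)\,g_m+(1-BDq^{m-1})\,g_{m-1},
\end{align*}
where the last term is absent for $m=0$. The two lines combine into
\[
(X_{\tau_i}g)_m=\sum_{\xi_i\in\{0,1\}}\big(1-\theta_i\,q^{m+\tau_i-\xi_i}\big)\,
g_{m+\tau_i-\xi_i},
\]
with terms of negative index omitted. Apply this for $i=1,\dots,n$ in turn. The words
$\xi$ that contribute are those with $m+S_i\ge0$ for all $i$, that is, with $M\le m$.
So the coefficient of $z^m$ in $X_{\tau_1}\cdots X_{\tau_n}V$ is
$\sum_{\xi:\,M\le m}A^{m+S_n}F_{m-M}$. Writing $m=M+k$, we get
\[
X_{\tau_1}\cdots X_{\tau_n}V=\sum_\xi A^{S_n+M}z^M\sum_{k\ge0}F_k\,(Az)^k .
\]
Multiplying by $1-Az$ and using $(1-Az)\sum_{k\ge0}(Az)^k=1$ proves \eqref{eq:paths}.

For \eqref{eq:key}, note that each $\theta_i$ is one of $1,|B|,|D|,BD$, so that
$0\le BD\le\theta_i\le1$. With $\ell:=k+M+S_n$, we can regroup \eqref{eq:F} as
\[
F_k=\prod_{i=1}^{n-1}\big(1-\theta_i\,q^{k+M+S_i}\big)\cdot
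\frac{1-\theta_nq^\ell}{1-BDq^\ell}\cdot\prod_{j>\ell}\frac{1-q^j}{1-BDq^j}.
\]
Every factor lies in $[0,1]$, and hence so does $F_k$. For a lower bound, drop the
denominators and use $M+S_i\ge0$:
\[
F_k\ge(1-q^k)^n\prod_{j>k}(1-q^j)\ge1-nq^k-\frac{q^{k+1}}{1-q}
\ge1-\frac{nq^k}{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoline}]
Write $u:=AC$. Since $qu<1$, Lemma \ref{lem:paths} shows that $\Psi_\tau$ converges at
$z=C$ for every nonempty word $\tau$. For $\tau\in\{0,1\}^n$ it gives
\begin{equation}\label{eq:R}
\Psi_\tau(C)=\sum_\xi A^{S_n}u^MR(\tau,\xi),\qquad
R(\tau,\xi):=1-(1-u)\sum_{k\ge0}(1-F_k)u^k .
\end{equation}
By the choice of $L$, we have $q^L\le e^{-(1-q)L}\le(1-q)/n$. So \eqref{eq:key} bounds
$1-F_k$ by $1$ for $k<L$ and by $q^{k-L}$ for $k\ge L$, whence
\[
0\le\sum_{k\ge0}(1-F_k)u^k\le\sum_{k=0}^{L-1}u^k+\frac{u^L}{1-qu}.
\]
It follows that $R(\tau,\xi)$ lies between $1$ and
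\[
1-(1-u^L)-\frac{(1-u)u^L}{1-qu}=\frac{(1-q)u^{L+1}}{1-qu}=\rho .
\]
As $\rho>0$, all the numbers $\Psi_\tau(C)$, $\tau\in\{0,1\}^n$, are positive.
Proposition \ref{prop:ansatz} now yields \eqref{eq:twoline}.
\end{proof}

\begin{remark}\label{rem:tasep}
For open TASEP we have $q=B=D=0$, and $\theta_i\ne0$ only when $S_i=S_{i-1}+1$, in
which case $M+S_i\ge1$. Hence $F_k=1$ for all $k$, and $R=1$ in \eqref{eq:R}. Formula
\eqref{eq:twoline} is then the representation of Bryc and Zatitskii \cite{BZ}.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We apply Theorem \ref{thm:twoline} to the $n$th system, and write $L_n,\rho_n,R_n$ for
the corresponding quantities. We first check that $R_n$ is negligible, then find the
limit of the remaining weight, and finally pass to the limit in expectations.

\medskip\noindent\emph{Step 1: the correction factor.}
Let $u_n:=A_nC_n$. By Assumption \ref{assump}, $u_n=1+O(n^{-1/2})$, and
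$1/(1-q_n)\le n$ for large $n$. Thus $L_n+1=O(\log n/(1-q_n))$, and
\[
(L_n+1)\log u_n=O(\varepsilon_n),\qquad
\frac{1-q_nu_n}{1-q_n}=1+\frac{q_n(1-u_n)}{1-q_n}=1+O(\varepsilon_n).
\]
In particular $A_n,C_n>0$ and $q_nu_n<1$ for large $n$, and we consider only such $n$.
Theorem \ref{thm:twoline} then applies, and
\begin{equation}\label{eq:rho}
\max_{\tau,\xi}|R_n(\tau,\xi)-1|\le|\rho_n-1|=O(\varepsilon_n).
\end{equation}

From now on, $\E$ refers to independent uniformly distributed $\tau,\xi\in\{0,1\}^n$.
Put $\sfa_n:=-\sqrt n\log A_n$ and $\sfc_n:=-\sqrt n\log C_n$, so that $\sfa_n\to\sfa$
and $\sfc_n\to\sfc$. Let
\[
G_n:=A_n^{S_n}u_n^M
=\exp\Big((\sfa_n+\sfc_n)\min_{0\le i\le n}\frac{S_i}{\sqrt n}
-\sfa_n\frac{S_n}{\sqrt n}\Big).
\]
For every bounded continuous $f:D([0,1])\to\R$, formula \eqref{eq:twoline} gives
\begin{equation}\label{eq:ratio}
\int f\big(h_n/\sqrt n\big)\,d\mu_n
=\frac{\E\big[f(h_n^\tau/\sqrt n)\,G_nR_n\big]}{\E[G_nR_n]}.
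\end{equation}

\medskip\noindent\emph{Step 2: the limit of the weight.}
By Donsker's theorem \cite[Theorem 14.1]{Bil} and independence, the pair
$(h_n^\tau,h_n^\xi)/\sqrt n$ converges in distribution to a pair $(W,W')$ of
independent standard Brownian motions. The processes
\[
\BB:=\frac{W+W'}{\sqrt2},\qquad\omega:=\frac{W-W'}{\sqrt2}
\]
are again independent standard Brownian motions, and $W=(\BB+\omega)/\sqrt2$. Note
that $S_{\lfloor nx\rfloor}=(h_n^\tau(x)-h_n^\xi(x))/2$, and that Skorokhod
convergence to a continuous path is uniform. The continuous mapping theorem and
\eqref{eq:rho} therefore give
\begin{equation}\label{eq:joint}
f\Big(\frac{h_n^\tau}{\sqrt n}\Big)G_nR_n\Rightarrow
f\Big(\frac{\BB+\omega}{\sqrt2}\Big)G,\qquad
G:=\exp\Big(\frac{\sfa+\sfc}{\sqrt2}\min_{x\in[0,1]}\omega_x
-\frac{\sfa}{\sqrt2}\,\omega_1\Big).
\end{equation}

\medskip\noindent\emph{Step 3: convergence of expectations.}
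Let $\lambda:=\sup_n(4|\sfa_n|+2|\sfc_n|)<\infty$, so that
$G_n^2\le\max_ie^{\lambda|S_i|/\sqrt n}$. Each increment of $S$ has moment generating
function $\cosh^2(t/2)\le e^{t^2/4}$. Doob's $L^2$ inequality for the submartingale
$(e^{\lambda|S_i|/(2\sqrt n)})_{0\le i\le n}$ yields
\[
\E\,G_n^2\le4\,\E\,e^{\lambda|S_n|/\sqrt n}\le8e^{\lambda^2/4}.
\]
The left-hand side of \eqref{eq:joint} is thus bounded in $L^2$, hence uniformly
integrable, and its expectation converges to that of the limit
\cite[Theorem 3.5]{Bil}. Using this for $f$ and for the constant function $1$ in
\eqref{eq:ratio}, we obtain
\[
\lim_{n\to\infty}\int f\big(h_n/\sqrt n\big)\,d\mu_n
=\frac{\E\big[f\big((\BB+\omega)/\sqrt2\big)\,G\big]}{\E\,G}.
\]
The weight $G$ depends on $\omega$ alone, and it is \eqref{eq:eta} with parameters
$(\sfa/\sqrt2,\sfc/\sqrt2)$. Under the probability measure with density $G/\E\,G$, the
process $\omega$ therefore has the law of $\eta^{(\sfa/\sqrt2,\,\sfc/\sqrt2)}$, while
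$\BB$ remains an independent standard Brownian motion. This proves Theorem
\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BCY} G.~Barraquand, I.~Corwin and Z.~Yang.
Stationary measures for integrable polymers on a strip.
\emph{Invent. Math.} 237 (2024).

\bibitem{BLD22} G.~Barraquand and P.~Le Doussal.
Steady state of the KPZ equation on an interval and Liouville quantum mechanics.
\emph{Europhys. Lett.} 137 (2022), 61003.

\bibitem{BLD23} G.~Barraquand and P.~Le Doussal.
Stationary measures of the KPZ equation on an interval from Enaud--Derrida's matrix
product ansatz representation. \emph{J. Phys. A} 56 (2023). arXiv:2209.03131.

\bibitem{Bil} P.~Billingsley.
\emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{Bryc} W.~Bryc.
Stationary distribution of open asymmetric simple exclusion processes on an interval
as a marginal of a two-layer ensemble. arXiv:2408.06535.

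\bibitem{BWW} W.~Bryc, Y.~Wang and J.~Weso{\l}owski.
From the asymmetric simple exclusion processes to the stationary measures of the KPZ
fixed point on an interval.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023). arXiv:2202.11869.

\bibitem{BZ} W.~Bryc and P.~Zatitskii.
A two-line representation of stationary measure for open TASEP. arXiv:2403.03275.

\bibitem{CK} I.~Corwin and A.~Knizel.
Stationary measure for the open KPZ equation.
\emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2103.12253.

\bibitem{DEL} B.~Derrida, C.~Enaud and J.~L.~Lebowitz.
The asymmetric exclusion process and Brownian excursions.
\emph{J. Stat. Phys.} 115 (2004), 365--382.

\bibitem{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier.
Exact solution of a 1D asymmetric exclusion model using a matrix formulation.
\emph{J. Phys. A} 26 (1993), 1493--1517.

\bibitem{ED} C.~Enaud and B.~Derrida.
Large deviation functional of the weakly asymmetric exclusion process.
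\emph{J. Stat. Phys.} 114 (2004), 537--562.

\bibitem{HY} M.~Hegde and Z.~Yang.
Large deviation principle for the stationary measures of open asymmetric simple
exclusion processes. arXiv:2412.12026.

\bibitem{SY1} D.~Schmid and Z.~Yang.
Sharp approximations for the stationary measures of the open ASEP I: The shock region.
arXiv:2610.37639.

\bibitem{SY2} D.~Schmid and Z.~Yang.
Stationary measures of the open KPZ equation: A short proof. arXiv:2610.37618.

\bibitem{WY} Y.~Wang and Z.~Yang.
From asymmetric simple exclusion processes with open boundaries to stationary measures
of open KPZ fixed point: the shock region. arXiv:2406.09252.

\end{thebibliography}

\end{document}
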